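# A one-induction proof that modal applicative bisimilarity is a congruence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dal Lago and Gavazzo use Howe's method to argue that applicative similarity and bisimilarity are substitutive and compatible in a λ-calculus with graded modal and recursive types. We give a short proof with one fixed-point equation and one induction on evaluation. It needs no Howe closure on open terms and no substitutivity lemma for that closure. The theorem as printed lacks a hypothesis, and we give a counterexample. We identify the necessary and sufficient condition, so our proof covers every instance in which the theorem is true, including all the original examples.

## 1. Introduction

### Previous work

Applicative bisimilarity is due to Abramsky [3], and the standard proof that it is a congruence is Howe's [4]. Howe's method was extended to algebraic effects by Dal Lago, Gavazzo and Levy [5], and to quantale-valued distances by Gavazzo [6].

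Dal Lago and Gavazzo [1] extended it to graded modal types, which they interpret by *comonadic lax extensions*, or *corelators*. Their main theorem [1, Theorem 1] says that modal applicative similarity and bisimilarity are substitutive and compatible. Its metric form is an abstract metric preservation theorem [1, Theorem 3]. Their later paper [2] combines coeffects with effects. The recent categorical treatments of congruence [7, 8, 9] generalise Howe's method and keep the Howe closure.

The simplest argument I know for the modal theorem is the one in [1]. It has four steps.

1. Define the Howe closure on open terms, with one rule for each construct.
2. Prove that it is compatible, contains similarity and absorbs similarity.
3. Prove that it is substitutive, by induction on derivations. The authors single out this step as the additional difficulty of the modal setting.
4. Prove that it is a simulation by a second induction, using a lax extension of the partiality monad and a distributive law.

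### What is new

**A simpler proof (Section 3).** Our auxiliary relation relates closed phrases only and is defined by one equation. It presents a value as a template with a pending substitution. A β-step just extends that substitution, so step 3 disappears. The relation also carries a grade as an index, so passing under a modality just multiplies the index. What remains is one induction with five short cases, in which the corelator does not appear. The proof gives the relational and metric theorems together and uses no result of [1].

**The exact hypothesis.** The corelator axioms of [1] are too weak, and both theorems fail for a corelator with a single world (Section 5). Theorem 1 below characterises the instances in which each holds. The counterexample concerns the text of [1]; I make no claim about the formulation in [2]. I do not treat the extension to effects that [1] sketches informally.

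**Borrowed ideas.** Composing with similarity on the right is Howe's idea [4]. Comparing two substitution instances of one term is familiar from logical relations [10] and environmental bisimulations [11]. Interpreting grades by maps on a quantale follows [6]. The profiles of Section 3 are a variant of coalgebras for a graded comonad [12].

## 2. Setting and statement

### The calculus

A *grade algebra* $J$ is a preordered semiring with monotone operations, least element $0$, a greatest element $\infty$, and joins $j\vee1$. Multiplication need not be commutative. Types, values and terms are

$$
\begin{aligned}
\tau&::=\alpha\mid\tau\multimap\tau\mid\mu\alpha.\tau\mid\Box_j\tau\\
v&::=x\mid\lambda x.t\mid\mathsf{fold}\,v\mid[v]\\
t&::=v\mid v\,v\mid\mathsf{unfold}\,v\mid\mathsf{let}\ x=t\ \mathsf{in}\ t\mid\mathsf{let}\ [x]=v\ \mathsf{in}\ t .
\end{aligned}
$$

An environment is a finite set of declarations $x:_j\tau$. The environment $i\Gamma$ multiplies every grade on the left by $i$. The environment $\Gamma+\Theta$ is the union, with the grades of shared variables added. The typing rules are as follows.

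| Premises | Conclusion |
|---|---|
| $j\ge1$ | $\Gamma,x:_j\tau\vdash x:\tau$ |
| $\Gamma,x:_1\tau\vdash t:\sigma$ | $\Gamma\vdash\lambda x.t:\tau\multimap\sigma$ |
| $\Gamma\vdash v:\tau[\mu\alpha.\tau/\alpha]$ | $\Gamma\vdash\mathsf{fold}\,v:\mu\alpha.\tau$ |
| $\Gamma\vdash v:\mu\alpha.\tau$ | $\Gamma\vdash\mathsf{unfold}\,v:\tau[\mu\alpha.\tau/\alpha]$ |
| $\Gamma\vdash v:\tau$ | $j\Gamma\vdash[v]:\Box_j\tau$ |
| $\Gamma\vdash v:\tau\multimap\sigma$ and $\Theta\vdash w:\tau$ | $\Gamma+\Theta\vdash v\,w:\sigma$ |
| $\Gamma\vdash t:\tau$ and $\Theta,x:_j\tau\vdash s:\sigma$ | $(j\vee1)\Gamma+\Theta\vdash\mathsf{let}\ x=t\ \mathsf{in}\ s:\sigma$ |
| $\Gamma\vdash v:\Box_j\tau$ and $\Theta,x:_{kj}\tau\vdash s:\sigma$ | $k\Gamma+\Theta\vdash\mathsf{let}\ [x]=v\ \mathsf{in}\ s:\sigma$ |

We also allow weakening from $\Gamma$ to $\Gamma+\Theta$. This is tacit in [1], where term relations are closed under it and evaluation is taken to preserve types.

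Evaluation of closed terms is the least relation such that:

- $v\Downarrow v$ and $\mathsf{unfold}(\mathsf{fold}\,v)\Downarrow v$;
- if $s[v/x]\Downarrow u$, then $(\lambda x.s)\,v\Downarrow u$ and $\mathsf{let}\ [x]=[v]\ \mathsf{in}\ s\Downarrow u$;
- if $t\Downarrow v$ and $s[v/x]\Downarrow u$, then $\mathsf{let}\ x=t\ \mathsf{in}\ s\Downarrow u$.

Evaluation is deterministic. The *outcome* of a closed term is its value, or divergence. A substitution $\gamma$ *closes* $\Gamma$ if it sends each variable to a closed value of the declared type. As in [1], we take ordinary type safety for granted: substituting closed values and evaluating both preserve types, and the type of a closed value determines its outer constructor. All relations are indexed by types, which we omit.

### Worlds and corelators

Let $Q$ be an integral commutative quantale. That is, $Q$ is a complete lattice with a commutative, associative product that distributes over joins and has unit $\top$. In particular $p\cdot q\le p$ and $p\cdot\bot=\bot$. A *relation* is a map $R:X\times Y\to Q$, and composition is $(R;S)(x,z)=\bigvee_y R(x,y)\cdot S(y,z)$.

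This covers both settings of [1]. In the metric setting, $Q$ is the quantale of distances. In the modal setting one has a commutative preordered monoid $(W,\bullet)$ of worlds whose unit is least. Let $Q$ consist of the upward-closed subsets of $W$, and let $p\cdot q$ be the upward closure of $\{m\bullet n: m\in p,\ n\in q\}$. Then $R(x,y)$ is the set of worlds at which $x$ and $y$ are related.

A *corelator* is a family of monotone maps $\varphi_j:Q\to Q$, for $j\in J$, such that

$$\varphi_j\top=\top,\qquad \varphi_jp\cdot\varphi_jq\le\varphi_j(p\cdot q),\qquad\varphi_1p\le p,\tag{A}$$

$$\varphi_{ij}p\le\varphi_i\varphi_jp,\qquad\varphi_{i+j}p\le\varphi_ip\cdot\varphi_jp,\qquad \varphi_jp\le\varphi_ip\ \text{ if } i\le j.\tag{B}$$

The appendix checks that these are exactly the comonadic lax extensions of [1]. Note that $\varphi_j\bot=\bot$ whenever $j\ge1$.

### Similarity

Extend any relation $R$ on closed values to closed terms by

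$$
R(t,s)=\begin{cases}\top&\text{if $t$ diverges,}\\ \bot&\text{if $t$ converges and $s$ diverges,}\\ R(v,w)&\text{if $t\Downarrow v$ and $s\Downarrow w$.}\end{cases}
$$

The relation $R$ is a *simulation* if, at function types, recursive types and $\Box_j\tau$ respectively,

$$R(f,g)\le\bigwedge_a R(f\,a,g\,a),\qquad R(\mathsf{fold}\,v,\mathsf{fold}\,w)\le R(v,w),\qquad R([v],[w])\le\varphi_jR(v,w).\tag{1}$$

Here $a$ ranges over closed values. *Similarity* $d$ is the greatest simulation. As a greatest fixed point, it satisfies (1) with equalities. *Bisimilarity* is $d\wedge d^{\mathrm{op}}$.

Similarity is reflexive and transitive:

$$d(t,t)=\top,\qquad d(t,s)\cdot d(s,r)\le d(t,r).$$

To see this, first note that $d(t,s)\cdot d(s,r)$ is at most the extension of $d;d$ at $(t,r)$. This holds by definition if all three terms converge. Otherwise the product is $\bot$ or the bound is $\top$. With (A), it follows that $d;d$ and the identity are simulations, so both lie below $d$.

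For open terms $\Gamma\vdash t,s:\tau$, put $R(t,s)=\bigwedge_\gamma R(t\gamma,s\gamma)$, where $\gamma$ closes $\Gamma$. The relation $R$ is *substitutive* if

$$R(t,s)\cdot\varphi_jR(v,w)\le R(t[v/x],s[w/x])$$

whenever $\Gamma,x:_j\tau\vdash t,s:\sigma$ and $v,w$ are closed values of type $\tau$. It is *compatible* if the following hold, with types and grades as in the typing rules:

$$
\begin{gathered}
R(x,x)=\top,\qquad R(t,t')\le R(\lambda x.t,\lambda x.t'),\qquad \varphi_jR(v,v')\le R([v],[v']),\\
R(v,v')\le R(\mathsf{fold}\,v,\mathsf{fold}\,v'),\qquad R(v,v')\le R(\mathsf{unfold}\,v,\mathsf{unfold}\,v'),\\
R(v,v')\cdot R(w,w')\le R(v\,w,v'w'),\\
\varphi_{j\vee1}R(t,t')\cdot R(s,s')\le R(\mathsf{let}\ x=t\ \mathsf{in}\ s,\ \mathsf{let}\ x=t'\ \mathsf{in}\ s'),\\
\varphi_kR(v,v')\cdot R(s,s')\le R(\mathsf{let}\ [x]=v\ \mathsf{in}\ s,\ \mathsf{let}\ [x]=v'\ \mathsf{in}\ s').
\end{gathered}
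$$

These are the rules of [1, Figure 2]. The remaining rule there, which regards related values as related terms, is built into our notation.

### The theorem

Consider two conditions, each quantified over all grades and all closed values $v,w$ of the same type:

$$\varphi_i\varphi_j\,d(v,w)\le\varphi_{ij}\,d(v,w),\tag{M}$$

$$d(v,w)\le\varphi_1\,d(v,w).\tag{U}$$

Both hold trivially if $\varphi_i\varphi_j=\varphi_{ij}$ and $\varphi_1=\mathrm{id}$.

**Theorem 1.** *For every grade algebra, integral commutative quantale and corelator, the following hold.*

*(a) Condition (M), substitutivity of $d$, and metric preservation are equivalent. Metric preservation says that, for all $\Gamma\vdash t:\sigma$ and all $\gamma,\delta$ closing $\Gamma$,*

$$\prod_{x:_j\tau\in\Gamma}\varphi_j\,d(\gamma x,\delta x)\ \le\ d(t\gamma,t\delta).\tag{MP}$$

*(b) Similarity is compatible if and only if (M) and (U) hold.*

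*(c) If similarity is substitutive, so is bisimilarity. The same is true of compatibility.*

Thus the conclusion of [1, Theorem 1] holds exactly when (M) and (U) hold. The conclusion of [1, Theorem 3] is (MP), and it holds exactly when (M) does.

## 3. The main argument: (M) implies (MP)

Assume (M), and write $d_i(t,s)=\varphi_i\,d(t,s)$. Each $d_i$ depends only on the outcomes of its arguments, and is reflexive and transitive by (A). Applying $\varphi_i$ to (1) gives

$$d_i(f,g)\le d_i(f\,a,g\,a),\qquad d_i(\mathsf{fold}\,v,\mathsf{fold}\,w)\le d_i(v,w),\qquad d_i([v],[w])\le d_{ij}(v,w).\tag{2}$$

The last inequality, at type $\Box_j\tau$, is the only use of (M) in this section.

### The auxiliary relation

Call $\pi:J\to Q$ a *profile* if

$$\pi(ij)\le\varphi_i\pi(j),\qquad\pi(i+j)\le\pi(i)\cdot\pi(j),\qquad\pi(j)\le\pi(i)\ \text{ if } i\le j.$$

Axiom (B) says that $i\mapsto\varphi_ip$ is a profile. Profiles are closed under pointwise joins by monotonicity, under finite pointwise products by (A), and under shifts $i\mapsto\pi(ik)$ by the laws of $J$.

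Consider families $H$ that assign a profile $i\mapsto H_i(u,s)$ to every closed value $u$ and closed term $s$ of the same type. They form a complete lattice. For $\gamma,\delta$ closing $\Gamma$, write

$$H_\Gamma(\gamma,\delta)=\prod_{x:_j\tau\in\Gamma}H_j(\gamma x,\delta x).$$

Fix any such family satisfying

$$\boxed{\,H_i(u,s)=\bigvee_{v\gamma=u}\ H_{i\Gamma}(\gamma,\delta)\cdot d_i(v\delta,s)\,}\tag{3}$$

The join ranges over all **non-variable** values $\Gamma\vdash v$ of the given type and all $\gamma,\delta$ closing $\Gamma$ with $v\gamma=u$. The right side is a profile in $i$ and is monotone in $H$, so a solution exists by the Knaster–Tarski theorem.

In words: write $u$ as a template $v$ filled by $\gamma$, replace $\gamma$ by a related filling $\delta$, and compare the result with $s$.

The second profile law gives

$$H_{i(\Gamma+\Theta)}\le H_{i\Gamma}\cdot H_{i\Theta}\le H_{i\Gamma}.\tag{4}$$

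Here and below we omit the arguments $(\gamma,\delta)$ when they are clear, and restrict substitutions silently. By (4), we may ignore weakenings at the end of a typing derivation whenever we bound $H_{i\Gamma}$ from above.

Five facts follow directly from (3), without induction.

**(H1)** $d_i(u,s)\le H_i(u,s)$.

Take $\Gamma$ empty and $v=u$.

**(H2)** $H_i(u,s)\cdot d_i(s,s')\le H_i(u,s')$.

Distribute the product over the join and use transitivity of $d_i$.

**(H3)** $H_i(u,s)$ depends on $s$ only through its outcome. It is $\bot$ if $s$ diverges and $i\ge1$.

Both statements are true of each $d_i(v\delta,s)$.

**(H4)** $H_{i\Gamma}(\gamma,\delta)\le H_i(v\gamma,v\delta)$ for every value $\Gamma\vdash v$.

If $v$ is not a variable, use (3) and reflexivity of $d_i$. If $v=x$, then $x$ has a grade $j\ge1$ in $\Gamma$, so $H_{i\Gamma}\le H_{ij}(\gamma x,\delta x)\le H_i(\gamma x,\delta x)$.

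**(H5)** $H_i([u],[w])\le H_{ij}(u,w)$ at type $\Box_j\tau$, and $H_i(\mathsf{fold}\,u,\mathsf{fold}\,w)\le H_i(u,w)$.

A template for $[u]$ has the form $j\Gamma\vdash[v]$, with $\Gamma\vdash v$ and $v\gamma=u$. By (H4), (2) and (H2), its contribution to the join is

$$H_{ij\Gamma}(\gamma,\delta)\cdot d_i([v\delta],[w])\ \le\ H_{ij}(u,v\delta)\cdot d_{ij}(v\delta,w)\ \le\ H_{ij}(u,w).$$

For $\mathsf{fold}$ the calculation is the same with $j$ omitted.

### The induction

**Lemma 2.** *Let $\Gamma\vdash t:\sigma$, let $\gamma,\delta$ close $\Gamma$, and let $i\ge1$. If $t\gamma\Downarrow u$, then*

$$H_{i\Gamma}(\gamma,\delta)\le H_i(u,t\delta).$$

*Proof.* We use induction on the height of the evaluation derivation, simultaneously for all $\Gamma,t,\gamma,\delta,i$. By (H3), we may replace the second argument of $H_i$ by any term with the same outcome.

*Case 1: $t$ is a value.* This is (H4).

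*Case 2: $t=\mathsf{unfold}\,v$.* Here $v\gamma=\mathsf{fold}\,u$ and $v\delta=\mathsf{fold}\,w$ for some $w$. By (H4) and (H5),

$$H_{i\Gamma}\le H_i(\mathsf{fold}\,u,\mathsf{fold}\,w)\le H_i(u,w)=H_i(u,t\delta).$$

*Case 3: $t=\mathsf{let}\ [x]=v\ \mathsf{in}\ s$.* Here $\Gamma=k\Gamma_1+\Gamma_2$, with $\Gamma_1\vdash v:\Box_j\tau$ and $\Gamma_2,x:_{kj}\tau\vdash s$. Write $v\gamma=[a]$ and $v\delta=[b]$. The evaluation has the premise $s\gamma[a/x]\Downarrow u$. Then

$$H_{i\Gamma}\le H_{ik}([a],[b])\cdot H_{i\Gamma_2}\le H_{ikj}(a,b)\cdot H_{i\Gamma_2}\le H_i(u,s\delta[b/x])=H_i(u,t\delta).$$

The first step uses (4) and (H4), and the second uses (H5). The third is the induction hypothesis for $s$, with $\gamma$ and $\delta$ extended by $x\mapsto a$ and $x\mapsto b$.

*Case 4: $t=\mathsf{let}\ x=r\ \mathsf{in}\ s$.* Here $\Gamma=k\Gamma_1+\Gamma_2$, with $\Gamma_1\vdash r:\tau$, with $\Gamma_2,x:_j\tau\vdash s$, and with $k=j\vee1$. The evaluation has premises $r\gamma\Downarrow a$ and $s\gamma[a/x]\Downarrow u$. By (4) and the induction hypothesis for $r$ at grade $ik\ge1$,

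$$H_{i\Gamma}\le H_{ik}(a,r\delta)\cdot H_{i\Gamma_2}.$$

If $r\delta$ diverges, the right side is $\bot$ by (H3), and we are done. Otherwise $r\delta\Downarrow b$ for some $b$. Since $ik\ge ij$, the induction hypothesis for $s$ gives

$$H_{i\Gamma}\le H_{ij}(a,b)\cdot H_{i\Gamma_2}\le H_i(u,s\delta[b/x])=H_i(u,t\delta).$$

*Case 5: $t=v\,w$.* Write $t\gamma=f\,a$ and $t\delta=g\,b$. By (4) and (H4),

$$H_{i\Gamma}\le H_i(a,b)\cdot H_i(f,g).$$

Expand $H_i(f,g)$ by (3). Since products distribute over joins, it suffices to treat one template. A template for $f$ is an abstraction $\lambda x.s$, with $\Theta,x:_1\tau\vdash s$ and substitutions $\gamma',\delta'$ closing $\Theta$ such that $(\lambda x.s)\gamma'=f$. The premise of $f\,a\Downarrow u$ is therefore $s\gamma'[a/x]\Downarrow u$. By the induction hypothesis for $s$, then (2) and (H2),

$$
\begin{aligned}
H_i(a,b)\cdot H_{i\Theta}(\gamma',\delta')\cdot d_i((\lambda x.s)\delta',g)
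&\le H_i(u,s\delta'[b/x])\cdot d_i((\lambda x.s)\delta',g)\\
&\le H_i(u,s\delta'[b/x])\cdot d_i(s\delta'[b/x],g\,b)\\
&\le H_i(u,g\,b).\qquad\blacksquare
\end{aligned}
$$

### Deducing (MP)

Let $R$ be $H_1$ restricted to closed values, and extend it to closed terms as in Section 2. By (H3), Lemma 2 with $i=1$ gives

$$H_\Gamma(\gamma,\delta)\le R(t\gamma,t\delta)\tag{5}$$

whenever $t\gamma$ converges. If $t\gamma$ diverges, (5) is trivial.

The relation $R$ is a simulation:

- Applying (5) to $x:_1(\tau\multimap\sigma)\vdash x\,a$ gives $R(f,g)\le R(f\,a,g\,a)$.
- The clause for $\mathsf{fold}$ is (H5).
- By (H5) and the first profile law, $R([v],[w])\le H_j(v,w)\le\varphi_jR(v,w)$.

Hence $R\le d$. By (H1) and (5),

$$\prod_{x:_j\tau\in\Gamma}d_j(\gamma x,\delta x)\le H_\Gamma(\gamma,\delta)\le R(t\gamma,t\delta)\le d(t\gamma,t\delta).$$

This is (MP). ∎

## 4. The rest of Theorem 1

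**(MP) implies substitutivity.** Let $\Gamma,x:_j\tau\vdash t,s$, and let $\gamma$ close $\Gamma$. Apply (MP) to the extensions of $\gamma$ by $x\mapsto v$ and by $x\mapsto w$. All factors except the one for $x$ are $\top$. Hence

$$\varphi_jd(v,w)\cdot d(t,s)\le d(t\gamma[v/x],t\gamma[w/x])\cdot d(t\gamma[w/x],s\gamma[w/x])\le d(t\gamma[v/x],s\gamma[w/x]).$$

Now take the meet over $\gamma$.

**(M) and (U) imply compatibility.** We have shown that (M) makes $d$ substitutive. In each compatibility inequality, fix a substitution closing the environment of the right side. Applying it to the phrases on the left can only increase the left side. We may therefore assume that all phrases are closed, apart from the bound variable $x$.

The variable rule is reflexivity. The rules for $\lambda$, $[-]$, $\mathsf{fold}$ and $\mathsf{unfold}$ are the equalities (1) for $d$. In particular, $d(\lambda x.s,\lambda x.s')=d(s,s')$. The other three rules follow from substitutivity, because a redex and its reduct have the same outcome.

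- *Application.* By (U),
$$d(\lambda x.s,\lambda x.s')\cdot d(a,b)\le d(s,s')\cdot\varphi_1d(a,b)\le d(s[a/x],s'[b/x]).$$
- *Box elimination.* By (1) and (M),
$$\varphi_kd([a],[b])\cdot d(s,s')\le\varphi_{kj}d(a,b)\cdot d(s,s')\le d(s[a/x],s'[b/x]).$$
- *Sequencing.* If $t$ diverges, the right side is $\top$. If $t$ converges and $t'$ diverges, the left side is $\bot$, since $\varphi_{j\vee1}\bot=\bot$. If $t\Downarrow a$ and $t'\Downarrow b$, then
$$\varphi_{j\vee1}d(t,t')\cdot d(s,s')\le\varphi_jd(a,b)\cdot d(s,s')\le d(s[a/x],s'[b/x]).$$

**The conditions are necessary.** Consider the term

$$y:_i\Box_j\tau\ \vdash\ \mathsf{let}\ [x]=y\ \mathsf{in}\ [x]\ :\ \Box_{ij}\tau .$$

Substitutivity for this term, or compatibility with box elimination, gives

$$\varphi_i\,d([v],[w])\le d(\mathsf{let}\ [x]=[v]\ \mathsf{in}\ [x],\ \mathsf{let}\ [x]=[w]\ \mathsf{in}\ [x]).$$

The left side equals $\varphi_i\varphi_jd(v,w)$ and the right side equals $\varphi_{ij}d(v,w)$. So either property implies (M).

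Compatibility with application, used with the function $\lambda x.[x]:\tau\multimap\Box_1\tau$ on both sides, gives $d(v,w)\le\varphi_1d(v,w)$. This is (U). Parts (a) and (b) are proved.

**Bisimilarity.** The inequalities defining substitutivity are preserved when $R$ is transposed. They are also preserved by binary meets, because each left side is monotone in $R$ and each right side is a single entry of $R$. The same holds for compatibility. Passing from closed to open terms commutes with transposition and meets. This proves (c). ∎

## 5. The conditions (M) and (U)

### They hold in all the examples of [1]

That paper gives three families of corelators.

The *Kripke extension* is the identity on monotone relations, so both conditions hold.

The *masking extension* on a lattice $(L,\sqsubseteq)$ of security levels is $\varphi_jp=p\cup\{\ell:j\not\sqsubseteq\ell\}$. The product of grades is the join of $L$, and the grade $1$ is the least level. Hence $\varphi_1=\mathrm{id}$ and $\varphi_i\varphi_j=\varphi_{ij}$.

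An *action extension* sends a set of worlds to the upward closure of its image under the action of $j$. So $\varphi_j\bot=\bot$ for every $j$. Let $S(v,w)$ be $\top$ if $d(v,w)\ne\bot$, and $\bot$ otherwise. Each clause of (1) passes from $d$ to $S$; for the box clause, $\varphi_jd(v,w)\ne\bot$ forces $d(v,w)\ne\bot$. Thus $S$ is a simulation, and $d\le S\le d$. So $d$ takes only the values $\bot$ and $\top$. Every $\varphi_j$ fixes these, and (M) and (U) follow.

### The theorem fails without them

**Proposition 3.** *There is a corelator over a single world for which similarity and bisimilarity are neither substitutive nor compatible, and (MP) fails.*

*Proof.* Take $J=[0,\infty]$ with the usual operations, and $Q=\{\bot,\top\}$. Put

$$\varphi_jp=\begin{cases}p&\text{if } j\ge1,\\ \top&\text{if } j<1.\end{cases}$$

Axiom (A) and antitonicity in $j$ are clear. The law for $i+j$ follows from antitonicity, because the product of $Q$ is the meet. If $ij\ge1$, then $\varphi_{ij}p=p\le\varphi_i\varphi_jp$. If $ij<1$, then $i<1$ or $j<1$, so $\varphi_i\varphi_jp=\top$. Thus $\varphi$ is a corelator.

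Let $\sigma=\mu\alpha.(\alpha\multimap\alpha)$, which has the closed value $\mathsf{fold}(\lambda y.y)$. Let $\rho=\mu\alpha.(\Box_\infty\alpha\multimap\sigma)$ and

$$\omega=\lambda z.\,\mathsf{let}\ [x]=z\ \mathsf{in}\ \mathsf{let}\ f=\mathsf{unfold}\,x\ \mathsf{in}\ f\,[x]\ :\ \Box_\infty\rho\multimap\sigma .$$

The term $\Omega=\omega\,[\mathsf{fold}\,\omega]$ has type $\sigma$ and diverges. So the values $v=\lambda y.y$ and $w=\lambda y.\Omega$ of type $\tau=\sigma\multimap\sigma$ satisfy $d(v,w)=\bot$.

The values $[v]$ and $[w]$ are bisimilar at type $\Box_{1/2}\tau$, because $\varphi_{1/2}$ is constantly $\top$. Since $2\cdot\frac12=1$, we have

$$y:_2\Box_{1/2}\tau\ \vdash\ \mathsf{let}\ [x]=y\ \mathsf{in}\ x\ :\ \tau .$$

As $\varphi_2\top=\top$, each property in the statement would make the instances of this term at $y=[v]$ and $y=[w]$ similar. But they evaluate to $v$ and $w$. ∎

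The proof of the Key Lemma in [1] works out the sequencing case and calls the others standard. Conditions (M) and (U) are needed for two of those others, box elimination and application.

## Appendix: agreement with the corelators of [1]

In [1], a comonadic lax extension is a family of monotone operators $\Delta_j$, each sending relations on $X\times Y$ to relations on $X\times Y$. For all relations $R,S$ and functions $f$, they satisfy

$$\Delta_jR;\Delta_jS\le\Delta_j(R;S),\qquad f\le\Delta_jf,\qquad f^{\mathrm{op}}\le\Delta_j(f^{\mathrm{op}}),$$

$$\Delta_1R\le R,\qquad\Delta_{ij}R\le\Delta_i\Delta_jR,\qquad\Delta_jR\le\Delta_iR\ \text{ if } i\le j,$$

$$\Delta_jR\otimes\Delta_jS\le\Delta_j(R\otimes S),\qquad\Delta_{i+j}R\le\mathrm{dup};(\Delta_iR\otimes\Delta_jR);\mathrm{dup}^{\mathrm{op}}.$$

Here $\otimes$ multiplies entries, and $\mathrm{dup}$ is the diagonal map.

A standard calculation shows that such operators act entry by entry. Identify $Q$ with the relations on a one-point set, and let $\varphi_j$ be the action of $\Delta_j$ there. Regard $x\in X$ and $y\in Y$ as functions from that set, and put $p=R(x,y)=x;R;y^{\mathrm{op}}$. The first line of axioms gives

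$$(\Delta_jR)(x,y)=x;\Delta_jR;y^{\mathrm{op}}\le\Delta_j(x;R;y^{\mathrm{op}})=\varphi_jp.$$

Since $x^{\mathrm{op}};p;y\le R$, it also gives

$$x^{\mathrm{op}};\varphi_jp;y\le\Delta_j(x^{\mathrm{op}};p;y)\le\Delta_jR.$$

Evaluating this at $(x,y)$ yields the reverse inequality. Hence $\Delta_jR=\varphi_j\circ R$, and the axioms on one-point sets are (A) and (B). Conversely, if $\varphi$ satisfies (A) and (B), then $\Delta_jR=\varphi_j\circ R$ satisfies each axiom entry by entry.

Finally, [1] assumes the distributive law $\Delta_{j\vee1}(R_\bot)\le(\Delta_{j\vee1}R)_\bot$, where $R_\bot$ is the extension of $R$ to outcomes from Section 2. Its only nontrivial entry is $\varphi_{j\vee1}\bot\le\bot$, which always holds. So the corelator of Proposition 3 meets every hypothesis of [1].
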